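\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\vB}{\mathcal B}
\newcommand{\vE}{\mathcal E}
\newcommand{\vF}{\mathcal F}
\newcommand{\vH}{\mathcal H}
\newcommand{\vA}{\mathcal A}
\newcommand{\vX}{\mathcal X}
\newcommand{\fb}{\mathfrak b}
\newcommand{\e}{\mathrm e}
\renewcommand{\i}{\mathrm i}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\as}[1]{\|#1\|_{\mathrm{as}}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}
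\allowdisplaybreaks

\title[Stationary scattering for $1$-body Stark operators]{A short approach to stationary scattering theory for $1$-body Stark operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Adachi, Itakura, Ito and Skibsted on stationary wave operators, generalized Fourier transforms and minimal generalized eigenfunctions of a perturbed Stark operator. Their strong radiation condition bounds are not used. We compute the asymptotics of the free resolvent on a dense set, and deduce the rest from the limiting absorption principle and Green's formula. Independently, we also obtain the radiation condition bounds themselves, from a first order intertwining relation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a charged particle in $\R^d$, $d\ge2$, that moves under a constant electric field and a short-range potential $q$. In coordinates $(x,y)\in\R\times\R^{d-1}$ and suitable units its Hamiltonian on $\vH=L^2(\R^d)$ is
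\[
H=H_0+q;\qquad H_0=\tfrac12p^2-x,\quad p=-\i\nabla .
\]

Adachi, Itakura, Ito and Skibsted \cite{AIIS2} constructed the stationary wave operators of $H$ from the spatial asymptotics of the resolvent, proved their completeness, and classified the generalized eigenfunctions of minimal growth. Their proof rests on strong radiation condition bounds, of a type going back to \cite{HS}. These require a long commutator computation with a second order observable. The classification then takes a further argument, involving the Helffer--Sj\"ostrand formula and weak compactness. It is remarked in \cite{AIIS2}, without details, that the scattering theorems also follow perturbatively from the strong bounds for $q=0$.

We show that the strong bounds are not needed even for $q=0$. The proof has two steps. First, the functions with outgoing WKB asymptotics form a closed subspace of the Besov space $\vB^*$. So it suffices to find the asymptotics of the free resolvent on a dense set, where it is an explicit Airy function, and the resolvent equation transfers the result to $H$. Second, the boundary term in Green's formula is continuous in the asymptotic size of its two arguments. This gives the Parseval identity and completeness, and it reduces the classification of eigenfunctions to the Riesz lemma. The only result on $H$ that we import is the limiting absorption principle of \cite{AIIS1}, which \cite{AIIS2} uses as well. (Its proof in \cite{AIIS1} involves weak radiation bounds, but not the strong ones.)

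The tools are classical. The use of Besov spaces, density and duality follows Agmon and H\"ormander \cite{AH}, and for boundary pairings see also \cite{Me}. The explicit analysis of $H_0$ and its perturbation theory go back to \cite{AvH,He,Ya}. Closest to our first step is the stationary phase expansion of the free generalized eigenfunctions in \cite[Section 2]{IS}; that paper takes the scattering theorems from \cite{AIIS2}.

Since the strong radiation condition bounds have independent interest, we also give them a short proof, with the weights of \cite{AIIS2}. If a first order radiation operator is applied to a solution, the result solves the same equation with an added damping term, and an energy estimate finishes the argument. This uses the separation of variables in parabolic coordinates \cite{Ti} and a Darboux factorization. Gaining decay by commuting with an outgoing derivative is a known device for wave equations, see for example \cite{AAG}.

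Section~\ref{sec:results} contains the assumptions and the statements. We find the resolvent asymptotics in Section~\ref{sec:asymp} and deduce the main theorems in Section~\ref{sec:reduction}. Section~\ref{sec:radiation}, on the radiation condition bounds, is not used for the main theorems.

\section{Settings and results}\label{sec:results}

\subsection{Settings}
We keep the setting of \cite{AIIS2}. Inner products are antilinear in the first argument, $\|\cdot\|$ is the $L^2$-norm, and $\inp r=(1+r^2)^{1/2}$. Fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,3/2]$ and $\supp\chi\subseteq(-\infty,2)$.

\subsubsection{Parabolic coordinates}
Fix a convex $\breve f\in C^\infty(\R)$ equal to $1$ on $(-\infty,1/2]$ and to the identity on $[2,\infty)$, and put
\[
r=(x^2+y^2)^{1/2},\qquad f=\breve f(r+x)^{1/2},\qquad g=y/f.
\]

\begin{cond}\label{cond}
We have $q=q_1+q_2$ with real measurable $q_1,q_2$, where
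\begin{enumerate}
\item $|q_1|\le Cf^{-1-\delta}$ for some $\delta\in(0,1]$;
\item $q_2$ has compact support and $q_2(-\Delta+1)^{-1}$ is compact;
\item for real $\lambda$, no nonzero $L^2_{\mathrm{loc}}$ solution of $(H-\lambda)\phi=0$ vanishes on a non-empty open set.
\end{enumerate}
\end{cond}

This condition is in force throughout. In \cite{AIIS2} it is also assumed that
\begin{equation}\label{eq:C1}
q_1\in C^1(\R^d),\qquad |\nabla q_1|\le Cf^{-3-\delta}.
\end{equation}
We need \eqref{eq:C1} only for Proposition~\ref{prop:rad}.

\subsubsection{Besov spaces}
Let $F_n=1_{\{2^n\le f<2^{n+1}\}}$ for $n\ge0$, and
\[
\|\psi\|_{\vB}=\sum_n2^{n/2}\|F_n\psi\|,\quad
\|\phi\|_{\vB^*}=\sup_n2^{-n/2}\|F_n\phi\|,\quad
\as\phi=\limsup_{n\to\infty}2^{-n/2}\|F_n\phi\|.
\]
The first two norms define a Banach space $\vB$ and its dual $\vB^*$. The null space of the seminorm $\as\cdot$ in $\vB^*$ is $\vB_0^*$, and $\phi_1\equiv\phi_2$ means $\phi_1-\phi_2\in\vB_0^*$. With $L^2_s=f^{-s}\vH$ we have $L^2_s\subseteq\vB$ and $L^2_{-1/2}\subseteq\vB^*\subseteq L^2_{-s}$ for $s>1/2$.

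The operator $H$ is essentially self-adjoint on $\Cc(\R^d)$. We write $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$. The following limiting absorption principle is from \cite[Section 2]{AIIS1}, taken with vanishing long-range part. It applies in particular to $H_0$.

\begin{thm}[\cite{AIIS1}]\label{thm:lap}
Let $I\subseteq\R$ be a compact interval and $s>1/2$. On each of the two sets $\{\lambda\pm\i\mu\mid\lambda\in I,\ 0<\mu<1\}$ the function $R(z)$ is bounded in $\mathcal L(\vB,\vB^*)$ and uniformly continuous in $\mathcal L(L^2_s,L^2_{-s})$. Its boundary values $R(\lambda\pm\i0)$ obey the same bound in $\mathcal L(\vB,\vB^*)$.
\end{thm}

We put $\delta(H-\lambda)=(2\pi\i)^{-1}\bigl(R(\lambda+\i0)-R(\lambda-\i0)\bigr)$.

\subsubsection{WKB-approximation}
Let $\Sigma=L^2(\R^{d-1}_g)$ and
\[
\omega_\pm=(2\pi)^{1/2}\e^{\pm\i\pi d/4},\qquad J=f^{2-d}(f^2+g^2)^{-1},\qquad\theta_\lambda=\tfrac13f^3+\lambda f .
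\]
For $\lambda\in\R$ and $\xi\in\Sigma$ the outgoing and incoming comparison functions are
\[
\phi_\lambda^\pm[\xi]=\omega_\pm^{-1}(1-\chi(f))J^{1/2}\e^{\pm\i\theta_\lambda}\xi(\pm g).
\]
For $\xi\in\Cc(\R^{d-1})$ we put $\psi_\lambda^\pm[\xi]=(H-\lambda)\phi_\lambda^\pm[\xi]$. Amplitudes are recovered by the averaged limits
\[
\vA_\lambda^\pm\phi=\omega_\pm\lim_{\rho\to\infty}\frac1\rho\int_\rho^{2\rho}\bigl(J^{-1/2}\e^{\mp\i\theta_\lambda}\phi\bigr)(f,\pm\,\cdot)\,\d f\quad\text{in }\Sigma,
\]
when these exist. Finally $p_f=-\i\partial_f$, with the derivative taken at fixed $g$.

\subsection{Main results}
The results of this subsection are those of \cite{AIIS2}.

\subsubsection{Stationary scattering theory}

\begin{thm}\label{thm:wave}
\begin{enumerate}
\item The limits $\vF^\pm(\lambda)\psi:=\pm(2\pi\i)^{-1}\vA_\lambda^\pm R(\lambda\pm\i0)\psi$ exist for all $\lambda\in\R$ and $\psi\in\vB$.
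\item They are jointly continuous in $(\lambda,\psi)\in\R\times\vB$.
\item Each $\vF^\pm(\lambda)$ maps $\vB$ onto $\Sigma$.
\item $\|\vF^\pm(\lambda)\psi\|^2=\inp{\psi,\delta(H-\lambda)\psi}$.
\end{enumerate}
\end{thm}

By (3) and (4), the relation $\vF^+(\lambda)=S(\lambda)\vF^-(\lambda)$ defines a unitary operator $S(\lambda)$ on $\Sigma$, the scattering matrix. By (2) it is strongly continuous in $\lambda$.

\subsubsection{Generalized Fourier transforms}

\begin{thm}\label{thm:fourier}
The maps $\psi\mapsto\vF^\pm(\cdot)\psi$ extend from $\vB$ to unitary operators $\vF^\pm\colon\vH\to L^2(\R,\d\lambda;\Sigma)$, which carry $H$ to multiplication by $\lambda$.
\end{thm}

\subsubsection{Generalized eigenfunctions of minimal growth}
Let $\vE_\lambda$ be the closed subspace of $\vB^*$ consisting of the distributional solutions of $(H-\lambda)\phi=0$.

\begin{thm}\label{thm:eigen}
\begin{enumerate}
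\item Each one of $\xi_-\in\Sigma$, $\xi_+\in\Sigma$, $\phi\in\vE_\lambda$ can be completed in exactly one way to a triple with
\begin{equation}\label{eq:data}
\phi\equiv\phi_\lambda^+[\xi_+]+\phi_\lambda^-[\xi_-].
\end{equation}
\item Such a triple satisfies $\phi=\vF^\pm(\lambda)^*\xi_\pm$, $\xi_+=S(\lambda)\xi_-$ and
\begin{equation}\label{eq:recover}
\xi_\pm=\vA_\lambda^\pm\bigl(\tfrac12(1\pm D)\phi\bigr);\qquad D=(f\sqrt{2r})^{-1}p_f .
\end{equation}
\item It also satisfies $\|\xi_\pm\|=\pi^{1/2}\lim_n2^{-n/2}\|F_n\phi\|$, and $\vF^\pm(\lambda)^*\colon\Sigma\to\vE_\lambda$ are topological isomorphisms.
\item $\delta(H-\lambda)$ maps $\vB$ onto $\vE_\lambda$.
\end{enumerate}
\end{thm}

\begin{proposition}\label{prop:formulas}
If $\xi,\xi'\in\Cc(\R^{d-1})$, then
\begin{gather*}
\vF^\pm(\lambda)^*\xi=\phi_\lambda^\pm[\xi]-R(\lambda\mp\i0)\psi_\lambda^\pm[\xi]=\pm2\pi\i\,\delta(H-\lambda)\psi_\lambda^\pm[\xi],\\
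\xi=\pm2\pi\i\,\vF^\pm(\lambda)\psi_\lambda^\pm[\xi],\qquad S(\lambda)\xi=-2\pi\i\,\vF^+(\lambda)\psi_\lambda^-[\xi],\\
(2\pi\i)^{-1}\inp{\xi',S(\lambda)\xi}=\inp{\psi_\lambda^+[\xi'],R(\lambda+\i0)\psi_\lambda^-[\xi]}-\inp{\phi_\lambda^+[\xi'],\psi_\lambda^-[\xi]}.
\end{gather*}
\end{proposition}

The sign $\pm$ in front of $\delta(H-\lambda)$ corrects a misprint in the arXiv version of \cite{AIIS2}.

\subsection{Resolvent asymptotics and radiation condition bounds}
We derive all of the above from the following statement.

\begin{proposition}\label{prop:asymp}
For all $\lambda\in\R$ and $\psi\in\vB$ there are $\xi_\pm\in\Sigma$ such that $R(\lambda\pm\i0)\psi\equiv\phi_\lambda^\pm[\xi_\pm]$.
\end{proposition}

It replaces the following bounds of \cite{AIIS2}, which we prove separately. Put
\[
\gamma=p\mp\nabla\theta_\lambda,\qquad\tilde\gamma=g/f,\qquad\gamma_\|=2r\nabla f\cdot\gamma-\i\operatorname{div}(r\nabla f).
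\]

\begin{proposition}\label{prop:rad}
Assume also \eqref{eq:C1}. Let $I$ be a compact interval and $0<s<1+\delta$. Uniformly in $\lambda\in I$, $\psi\in\Cc(\R^d)$ and $1\le i,j\le d$, the functions $\phi=R(\lambda\pm\i0)\psi$ obey
\[
\|f^{s-1/2}\gamma_i\gamma_j\phi\|+\|f^{(s+2)/2}\tilde\gamma^2\phi\|_{\vB^*}+\|f^{s-1/2}\gamma_\|\phi\|\le C\|f^{s+5/2}\psi\|.
\]
\end{proposition}

\section{Resolvent asymptotics}\label{sec:asymp}

\subsection{Formulas for parabolic coordinates}
Differentiating $r+x$ shows that on all of $\R^d$
\begin{equation}\label{eq:global}
2x\le f^2\le C\inp r,\qquad|\nabla f|\le C\inp r^{-1/2}\le C'f^{-1},\qquad|\nabla^2f|\le Cf^{-1}\inp r^{-1}.
\end{equation}
On $\{f>\sqrt2\}$ we have $x=\frac12(f^2-g^2)$ and $y=fg$. With $m:=f^2+g^2=2r$ this gives $\d x\,\d y=f^{d-2}m\,\d f\,\d g=J^{-1}\d f\,\d g$ and
\[
|\nabla f|^2=m^{-1},\quad\nabla f\cdot\nabla g_i=0,\quad m\nabla g_i\cdot\nabla g_j=\delta_{ij}+f^{-2}(g^2\delta_{ij}-g_ig_j).
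\]
Hence $\partial_f=m\nabla f\cdot\nabla$, and $P:=2mf^{(d-2)/2}(H-z)f^{-(d-2)/2}$ is given by
\begin{equation}\label{eq:P}
P=p_f^2-(f^2+z)^2-\Delta_g+(g^2-z)^2+f^{-2}(\Lambda+c_d)+2mq .
\end{equation}
Here $\Lambda=-\sum_{i<j}(g_i\partial_{g_j}-g_j\partial_{g_i})^2\ge0$ and $c_d=(d-2)(d-4)/4$.

For bounded $g$,
\[
\bigl(p_f^2-(f^2+\lambda)^2\bigr)m^{-1/2}\e^{\pm\i\theta_\lambda}
=m^{-1/2}\e^{\pm\i\theta_\lambda}\bigl(\pm2\i f(\lambda-g^2)/m+O(f^{-2})\bigr).
\]
So for $\xi\in\Cc(\R^{d-1})$, \eqref{eq:P} yields $(H_0-\lambda)\phi_\lambda^\pm[\xi]=O(f^{-2}J^{1/2})$, with bounded support in $g$ and locally uniformly in $\lambda$. Therefore $\psi_\lambda^\pm[\xi]\in\vB$, and it is continuous in $\lambda$ by dominated convergence.

We say that $\phi\in\vB^*$ \emph{has data} $(\xi_+,\xi_-)\in\Sigma^2$ if \eqref{eq:data} holds. In that case
\begin{equation}\label{eq:norm}
\as\phi^2=\lim_{n\to\infty}2^{-n}\|F_n\phi\|^2=(2\pi)^{-1}\bigl(\|\xi_+\|^2+\|\xi_-\|^2\bigr),
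\end{equation}
since the cross term carries the factor $2^{-n}\int_{2^n}^{2^{n+1}}\e^{2\i\theta_\lambda}\d f\to0$. Thus data are unique, and we have the following \emph{closure property}: if $\phi_j\to\phi$ in $\vB^*$ and each $\phi_j$ has data, then these converge in $\Sigma^2$, and their limit is the data of $\phi$.

\subsection{A local estimate}

\begin{lemma}\label{lem:local}
Let $\phi$ and $\psi=(H-\lambda)\phi$ be in $L^2_{\mathrm{loc}}$. Then $\phi\in H^2_{\mathrm{loc}}$, and for real $\eta\in C^\infty(\R^d)$
\begin{align}
\|\eta\nabla\phi\|&\le C\bigl(\|\eta\psi\|+\|f\eta\phi\|+\|\phi\nabla\eta\|\bigr),\label{eq:grad}\\
\|q_2\phi\|&\le C\bigl(\|1_K\psi\|+\|1_K\phi\|\bigr).\label{eq:q2}
\end{align}
The compact set $K$ depends only on $q_2$, and $C$ is locally uniform in $\lambda$.
\end{lemma}

\begin{proof}
The $\Delta$-bound of $q_2$ is zero, so $\frac12p^2+q_2$ is self-adjoint on $H^2$ with core $\Cc$. Off $\supp q_2$ elliptic regularity applies to $\phi$. If $\eta_0\in\Cc$ equals $1$ near $\supp q_2$, then $(\frac12p^2+q_2)\eta_0\phi\in L^2$. So $\phi\in H^2_{\mathrm{loc}}$. For $\eta\in\Cc$,
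\[
\tfrac12\|\nabla(\eta\phi)\|^2=\Re\inp{\eta\phi,\eta\psi}+\inp{\eta\phi,(x+\lambda-q)\eta\phi}+\tfrac12\|\phi\nabla\eta\|^2 .
\]
Using $2x\le f^2$ and absorbing the $q_2$-term gives \eqref{eq:grad}. For general $\eta$ insert $\chi(r/L)$ and let $L\to\infty$. Finally $\|q_2\phi\|\le C\|(\frac12p^2+q_2)\eta_0\phi\|+C\|\eta_0\phi\|$, which with \eqref{eq:grad} gives \eqref{eq:q2}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:asymp}}
Complex conjugation exchanges the two signs, so we treat the upper one.

\smallskip\noindent\emph{Step I.}
Let $q=0$, and let a hat denote the Fourier transform in $y$. The $\psi$ with $\hat\psi\in\Cc(\R^d)$ are dense in the Schwartz space, hence in $\vB$. By Theorem~\ref{thm:lap} and the closure property it suffices to treat these.

The equation $v''+2sv=0$ has the independent solutions
\[
v_-(s)=\Ai(-2^{1/3}s),\qquad v_+(s)=\Ai(2^{1/3}\e^{-\i\pi/3}s).
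\]
Recall that $\Ai(w)=\frac1{2\sqrt\pi}w^{-1/4}\e^{-2w^{3/2}/3}(1+O(|w|^{-3/2}))$ for large $w$ with $|\arg w|\le\pi/2$ \cite[Chapter 11]{Ol}. So, for bounded $\Im s$, $v_-$ decays faster than exponentially as $\Re s\to-\infty$, and
\begin{equation}\label{eq:airy}
v_+(s)=c\,(2s)^{-1/4}\e^{\i(2s)^{3/2}/3}\bigl(1+O(|s|^{-3/2})\bigr)\quad\text{as }\Re s\to+\infty .
\end{equation}
For $\Im E>0$ the functions $v_\pm(\cdot+E)$ are square integrable near $\pm\infty$. Hence $(\frac12p_x^2-x-E)^{-1}$ has the kernel
\[
c'\,v_-\bigl(\min\{x,x'\}+E\bigr)\,v_+\bigl(\max\{x,x'\}+E\bigr),
\]
with $c'$ independent of $E$. On $\hat\psi(\cdot,\zeta)$ the resolvent $R_0(z)$ acts by this kernel with $E=z-\zeta^2/2$, and we may let $z\to\lambda$ in the resulting formula. Thus $\phi=R_0(\lambda+\i0)\psi$ is square integrable on each half-space $\{x<x_0\}$, and for large $x$
\[
\hat\phi(x,\zeta)=h(\zeta)\,v_+(x+\lambda-\zeta^2/2)\quad\text{with some }h\in\Cc(\R^{d-1}).
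\]

\smallskip\noindent\emph{Step II.}
Put $t=\sqrt{2x}$. By \eqref{eq:airy}, uniformly in $\zeta\in\supp h$,
\[
v_+(x+\lambda-\zeta^2/2)=c\,t^{-1/2}\e^{\i(t^3/3+\lambda t)}\bigl(\e^{-\i t\zeta^2/2}+O(t^{-1})\bigr).
\]
The factor $\e^{-\i t\zeta^2/2}$ is the free Schr\"odinger evolution in $y$. Dollard's formula \cite[Theorem IX.31]{RS} states that $\e^{-\i tp_y^2/2}v-(\i t)^{-(d-1)/2}\e^{\i y^2/2t}\hat v(y/t)\to0$ in $L^2$ as $t\to\infty$, for every $v\in L^2(\R^{d-1})$. So, with $\xi$ a constant multiple of $h$,
\begin{equation}\label{eq:dollard}
\phi(x,y)=\omega_+^{-1}t^{-d/2}\e^{\i(t^3/3+\lambda t+y^2/2t)}\xi(y/t)+o(t^{-1/2})\quad\text{in }L^2(\R^{d-1}_y).
\end{equation}
For large $x$, both this leading term and $\phi_\lambda^+[\xi]$ are supported in a set $|y|\le Ct$. There $g$ is bounded, and $t^2=f^2-g^2$, $y=fg$ give
\[
\tfrac13t^3+\lambda t+\tfrac{y^2}{2t}=\theta_\lambda+O(t^{-1}),\quad y/t=g+O(t^{-2}),\quad t^{-d/2}=J^{1/2}\bigl(1+O(t^{-2})\bigr).
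\]
Hence the leading term may be replaced by $\phi_\lambda^+[\xi]$, at a cost $O(t^{-3/2})$ in $L^2(\R^{d-1}_y)$. The difference $\phi_0=\phi-\phi_\lambda^+[\xi]$ is therefore square integrable on each $\{x<x_0\}$ and obeys $\|\phi_0(x,\cdot)\|^2=o(x^{-1/2})$ as $x\to\infty$. Since $2x\le f^2$,
\[
\|F_n\phi_0\|^2\le\int_{-\infty}^{2^{2n+1}}\|\phi_0(x,\cdot)\|^2\,\d x=o(2^n).
\]
This proves the proposition for $q=0$.

\smallskip\noindent\emph{Step III.}
For general $q$ we may again assume $\psi\in\Cc(\R^d)$. Let $s=(1+\delta)/2$ and $z=\lambda+\i\mu$ with $\mu\downarrow0$. Then $R(z)\psi\to\phi=R(\lambda+\i0)\psi$ in $L^2_{-s}$. By the bound on $q_1$, and by \eqref{eq:q2} applied to $R(z)\psi-\phi$, we get $qR(z)\psi\to q\phi$ in $L^2_s$. The resolvent equation $R(z)\psi=R_0(z)(\psi-qR(z)\psi)$ thus gives
\[
\phi=R_0(\lambda+\i0)(\psi-q\phi),\qquad\psi-q\phi\in\vB,
\]
and the free case applies.\qed

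\section{Reduction to resolvent asymptotics}\label{sec:reduction}

Let $\vX_\lambda=\{\phi\in\vB^*\mid(H-\lambda)\phi\in\vB\}$. This space contains $\vE_\lambda$, the ranges of $R(\lambda\pm\i0)$, and $\phi_\lambda^\pm[\xi]$ for $\xi\in\Cc(\R^{d-1})$. On it we define the boundary form
\[
\fb(\phi_1,\phi_2)=\inp{(H-\lambda)\phi_1,\phi_2}-\inp{\phi_1,(H-\lambda)\phi_2}.
\]

\begin{lemma}\label{lem:green}
For $\phi,\phi_1,\phi_2\in\vX_\lambda$,
\begin{equation}\label{eq:bbound}
\as{f^{-1}\nabla\phi}\le C\as\phi,\qquad|\fb(\phi_1,\phi_2)|\le C\as{\phi_1}\as{\phi_2}.
\end{equation}
If $\phi_j$ has data $(\xi_{j+},\xi_{j-})$ for $j=1,2$, then
\begin{equation}\label{eq:pairing}
\fb(\phi_1,\phi_2)=\tfrac{\i}{2\pi}\bigl(\inp{\xi_{1+},\xi_{2+}}-\inp{\xi_{1-},\xi_{2-}}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:grad} with $\eta=\eta_0(f/2^n)$, where $\eta_0\in\Cc((1/2,4))$ equals $1$ on $[1,2]$. Let $\chi_n=\chi(f/2^n)$. By \eqref{eq:grad}, $\phi_j$ and $\nabla\phi_j$ are square integrable on $\supp\chi_n$, so Green's formula gives
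\[
\fb(\phi_1,\phi_2)=\lim_{n\to\infty}\tfrac12\int\nabla\chi_n\cdot\bigl(\phi_2\nabla\bar\phi_1-\bar\phi_1\nabla\phi_2\bigr)\,\d x\,\d y .
\]
Since $|\nabla\chi_n|\le C2^{-n}f^{-1}F_n$, the second bound follows.

By this bound and \eqref{eq:norm}, it suffices to check \eqref{eq:pairing} when $\phi_j=\phi_\lambda^+[\xi_{j+}]+\phi_\lambda^-[\xi_{j-}]$ with $\xi_{j\pm}\in\Cc$. In parabolic coordinates the cross terms cancel identically, and one half of the integral equals
\[
-\frac{\i}{2\pi}\iint(\partial_f\chi_n)\,\frac{f^2+\lambda}{f^2+g^2}\,\Bigl((\bar\xi_{1+}\xi_{2+})(g)-(\bar\xi_{1-}\xi_{2-})(-g)\Bigr)\,\d f\,\d g .
\]
As $\int\partial_f\chi_n\,\d f=-1$, this tends to the right-hand side of \eqref{eq:pairing}.
\end{proof}

By the Cauchy--Schwarz inequality in $f$, the maps $\vA^\pm_\lambda$ vanish on $\vB_0^*$. Hence
\begin{equation}\label{eq:average}
\phi\equiv\phi_\lambda^\pm[\xi]\quad\Longrightarrow\quad\vA_\lambda^\pm\phi=\xi .
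\end{equation}
So Proposition~\ref{prop:asymp} proves Theorem~\ref{thm:wave}\,(1), and it takes the form
\begin{equation}\label{eq:RF}
R(\lambda\pm\i0)\psi\equiv\pm2\pi\i\,\phi_\lambda^\pm[\vF^\pm(\lambda)\psi].
\end{equation}
By \eqref{eq:norm} and Theorem~\ref{thm:lap}, $\vF^\pm(\lambda)\colon\vB\to\Sigma$ is bounded, locally uniformly in $\lambda$.

\begin{lemma}\label{lem:eigen}
\begin{enumerate}
\item If $\phi\in\vE_\lambda$ has data $(\xi_+,\xi_-)$, then $\|\xi_+\|=\|\xi_-\|$ and $\phi=\vF^\pm(\lambda)^*\xi_\pm$.
\item For $\xi\in\Sigma$ the function $\vF^\pm(\lambda)^*\xi$ lies in $\vE_\lambda$ and has data with $\xi_\pm=\xi$. For $\xi\in\Cc(\R^{d-1})$,
\begin{equation}\label{eq:adjoint}
\vF^\pm(\lambda)^*\xi=\phi_\lambda^\pm[\xi]-R(\lambda\mp\i0)\psi_\lambda^\pm[\xi].
\end{equation}
\item Every $\phi\in\vE_\lambda$ lies in the range of $\vF^\pm(\lambda)^*$.
\end{enumerate}
\end{lemma}

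\begin{proof}
For $\phi\in\vE_\lambda$ and $\psi\in\vB$ the definition of $\fb$ gives
\begin{equation}\label{eq:dual}
\fb(\phi,\phi)=0,\qquad\inp{\psi,\phi}=\fb\bigl(R(\lambda\pm\i0)\psi,\phi\bigr).
\end{equation}

(1) By \eqref{eq:pairing} and \eqref{eq:RF}, these identities read $\|\xi_+\|=\|\xi_-\|$ and $\inp{\psi,\phi}=\inp{\vF^\pm(\lambda)\psi,\xi_\pm}$.

(2) The right-hand side of \eqref{eq:adjoint} lies in $\vE_\lambda$, and by \eqref{eq:RF} it has data with $\xi_\pm=\xi$. So (1) gives \eqref{eq:adjoint}. The closure property extends the first assertion to all $\xi\in\Sigma$.

(3) By \eqref{eq:dual}, \eqref{eq:bbound}, \eqref{eq:RF} and \eqref{eq:norm},
\[
|\inp{\psi,\phi}|\le C\as\phi\,\|\vF^\pm(\lambda)\psi\|\quad\text{for all }\psi\in\vB .
\]
The Riesz lemma provides $\xi\in\Sigma$ with $\inp{\psi,\phi}=\inp{\vF^\pm(\lambda)\psi,\xi}$ for all $\psi\in\vB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
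Assertion (1) was shown above. For $\phi=R(\lambda\pm\i0)\psi$, \eqref{eq:pairing} and \eqref{eq:RF} give
\[
2\i\Im\inp{\psi,\phi}=\fb(\phi,\phi)=\pm2\pi\i\,\|\vF^\pm(\lambda)\psi\|^2,
\]
which is (4). Lemma~\ref{lem:eigen} and \eqref{eq:norm} give
\begin{equation}\label{eq:below}
\|\vF^\pm(\lambda)^*\xi\|_{\vB^*}\ge\as{\vF^\pm(\lambda)^*\xi}=\pi^{-1/2}\|\xi\|.
\end{equation}
A bounded operator whose adjoint is bounded below is surjective, so (3) holds.

For (2) it suffices, by the locally uniform bound, to fix $\psi\in\Cc(\R^d)$. For $\xi\in\Cc(\R^{d-1})$, \eqref{eq:adjoint} shows that
\[
\inp{\vF^\pm(\lambda)\psi,\xi}=\inp{\psi,\phi_\lambda^\pm[\xi]}-\inp{R(\lambda\pm\i0)\psi,\psi_\lambda^\pm[\xi]},
\]
which is continuous in $\lambda$. So $\vF^\pm(\cdot)\psi$ is weakly continuous. Its norm is continuous by (4), and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
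Write $\vF=\vF^\pm$. By Stone's formula and Theorems~\ref{thm:lap} and~\ref{thm:wave}\,(4), the spectral measure of $\psi\in\vB$ is $\|\vF(\lambda)\psi\|^2\d\lambda$. Hence $\vF$ extends to an isometry, and $\vF^*h\vF=h(H)$ for bounded Borel functions $h$ of $\lambda$. Expanding the square, we get $\|h\vF\psi-\vF h(H)\psi\|^2=0$, which is the intertwining relation.

Let $G$ be orthogonal to the range of $\vF$. Then $\int h(\lambda)\inp{G(\lambda),\vF(\lambda)\psi}\,\d\lambda=0$ for all such $h$ and all $\psi\in\vB$. Letting $\psi$ run through a countable dense set, we find that $G(\lambda)$ is orthogonal to $\vF(\lambda)\vB=\Sigma$ for almost every $\lambda$. So $G=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Lemma~\ref{lem:eigen} and the uniqueness of data give (1) and the identity $\phi=\vF^\pm(\lambda)^*\xi_\pm$. With \eqref{eq:norm} and \eqref{eq:below} they also give (3). Since $\vF^-(\lambda)^*=\vF^+(\lambda)^*S(\lambda)$ and $\vF^+(\lambda)^*$ is injective, $\xi_+=S(\lambda)\xi_-$. Assertion (4) follows from $\delta(H-\lambda)=\vF^\pm(\lambda)^*\vF^\pm(\lambda)$, both factors being surjective.

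It remains to prove \eqref{eq:recover}, for which we restrict to $f>2$. There $|D\phi|\le f^{-1}|\nabla\phi|$, so $\as{D\phi}\le C\as\phi$ on $\vX_\lambda$ by \eqref{eq:bbound}. For $\xi\in\Cc$ differentiation gives $D\phi_\lambda^\pm[\xi]\equiv\pm\phi_\lambda^\pm[\xi]$. Approximating the data of $\phi$ by such functions, we get $D\phi\equiv\phi_\lambda^+[\xi_+]-\phi_\lambda^-[\xi_-]$. Thus $\frac12(1\pm D)\phi\equiv\phi_\lambda^\pm[\xi_\pm]$, and \eqref{eq:average} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formulas}]
The function $\phi_\lambda^\pm[\xi]-R(\lambda\pm\i0)\psi_\lambda^\pm[\xi]\in\vE_\lambda$ has data with $\xi_\mp=0$. It vanishes by Lemma~\ref{lem:eigen}\,(1). Inserting this into \eqref{eq:adjoint} and \eqref{eq:RF} gives the first line and the formula for $\xi$. Applying $S(\lambda)$ to the latter, with the lower sign, gives the formula for $S(\lambda)\xi$. Pairing that with $\xi'$ and using \eqref{eq:adjoint} gives the last line.
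\end{proof}

\section{Proof of radiation condition bounds}\label{sec:radiation}

We now prove Proposition~\ref{prop:rad}. By conjugation we need only the upper sign. Note that $s<2$, and put $\sigma=s+5/2$. Throughout, $\psi\in\Cc(\R^d)$ and $\phi=R(z)\psi$, where $z=\lambda+\i\mu$, $\lambda\in I$, $0\le\mu<1$, and $\mu=0$ refers to $R(\lambda+\i0)$. Constants implied by $\lesssim$ and $\simeq$ do not depend on $z$ or $\psi$.

\subsection{Preliminaries}
Theorem~\ref{thm:lap} and Lemma~\ref{lem:local} give, for each $t>1/2$,
\begin{equation}\label{eq:apriori}
\|\phi\|_{\vB^*}+\|f^{-t}\phi\|+\|f^{-2}\nabla\phi\|+\|q_2\phi\|\lesssim\|f^\sigma\psi\|.
\end{equation}
Moreover,
\begin{equation}\label{eq:decay}
f^N\phi,\ f^N\nabla\phi\in L^2\quad\text{for all }N,\text{ if }\mu>0 .
\end{equation}
Indeed, let $\rho=f^N(1+\epsilon f)^{-N}$, so that $|\nabla\rho|\le C_Nf^{-2}\rho$. The imaginary part of $\inp{\rho^2\phi,(H-z)\phi}=\inp{\rho^2\phi,\psi}$, combined with \eqref{eq:grad}, gives
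\[
\mu\|\rho\phi\|\le\|\rho\psi\|+\|\nabla\rho\cdot\nabla\phi\|\le C'_N\bigl(\|f^N\psi\|+\|f^{N-1}\phi\|\bigr).
\]
Let $\epsilon\to0$, use induction on $N$, and apply \eqref{eq:grad} once more.

The following elliptic estimate will be used twice.

\begin{lemma}\label{lem:elliptic}
Let $W\ge0$, $\rho>0$ and $\ell\ge1$ be smooth on an open set $O$, with
\[
|\nabla\ell|\le C_0,\qquad|\nabla^j\rho|\le C_0\ell^{-j}\rho\ \ (j=1,2),\qquad\Delta W\le C_0(\ell^{-2}W+\ell^{-4}).
\]
If $v\in H^2_{\mathrm{loc}}(\R^d)$ is supported in $O$ and $\rho v,\rho\nabla v\in L^2$, then with $C=C(C_0,d)$
\[
\|\rho\nabla^2v\|+\|\rho W^{1/2}\nabla v\|+\|\rho Wv\|\le C\bigl(\|\rho(p^2+W)v\|+\|\rho\ell^{-2}v\|\bigr).
\]
\end{lemma}

\begin{proof}
Inserting $\chi(r/L)$, we may assume that $v$ has compact support. For $w=\rho v$,
\[
\|(p^2+W)w\|^2=\|\nabla^2w\|^2+2\|W^{1/2}\nabla w\|^2+\|Ww\|^2-\inp{w,(\Delta W)w},
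\]
and $\inp{w,(\Delta W)w}\le\frac12\|Ww\|^2+C\|\ell^{-2}w\|^2$. Moving $\rho$ through the derivatives costs at most a multiple of $\|\ell^{-1}\nabla w\|+\|\ell^{-1}W^{1/2}w\|+\|\ell^{-2}w\|$. By an integration by parts and the Cauchy--Schwarz inequality this is at most $\epsilon(\|\nabla^2w\|+\|Ww\|)+C_\epsilon\|\ell^{-2}w\|$, which suffices.
\end{proof}

In both applications $\ell\lesssim\inp r$, so the hypotheses hold uniformly in $\epsilon\in(0,1)$ for $\rho\inp{\epsilon r}^{-N}$. For large $N$ this weight makes all norms of $\phi$ and $\nabla\phi$ below finite, by \eqref{eq:apriori}. We tacitly use it and let $\epsilon\to0$ at the end, by monotone convergence.

\subsection{Classically forbidden region and bounded sets}
Let $\kappa$ be a large number, to be fixed in Lemma~\ref{lem:key}, and put
\[
\Omega=\{f>\kappa,\ x>-3r/4\},\qquad\Gamma=\{x\le-r/2\}\cup\{r\le8\kappa^2\}.
\]
We take $\kappa\ge2$ so large that $q_2=0$ and $f^2/2\le f^2+\lambda\le2f^2$ on $\Omega$. On $\Omega$ we have $f^2\le m\le8f^2$. Write $M(v)=|\nabla^2v|+\inp r^{1/2}|\nabla v|+\inp r|v|$.

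\begin{lemma}\label{lem:forbidden}
$\|1_\Gamma f^\sigma M(\phi)\|\lesssim\|f^\sigma\psi\|$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:elliptic} on $\R^d$ with $\ell=1$, $W=2\breve f(-x)$ and $\rho=f^\sigma(W/\inp r)^4\lesssim f^\sigma$. We have
\[
(p^2+W)\phi=2\psi-2q_2\phi+(W+2x+2z-2q_1)\phi,
\]
and the last coefficient is $O(1+x_+)$, where $x_+=\max\{x,0\}$. So by \eqref{eq:apriori}
\[
\|\rho\nabla^2\phi\|+\|\rho W^{1/2}\nabla\phi\|+\|\rho W\phi\|\lesssim\|f^\sigma\psi\|+\|\rho(1+x_+)\phi\|.
\]
For large $x_0$, the part of the last term coming from $x<-x_0$ is absorbed by $\|\rho W\phi\|$. For $x\ge-x_0$ we have $\rho(1+x_+)\lesssim f^\sigma\inp r^{-3}\lesssim f^{-1}$, and \eqref{eq:apriori} applies. Finally $W\simeq\inp r$ and $\rho\simeq f^\sigma$ on $\Gamma$.
\end{proof}

Off $\Gamma$ we have $f>2\kappa$. So there is a product $\chi_\Omega$ of cut-offs in $f$ and in $x/r$ that has bounded derivatives, is supported in $\Omega$, and equals $1$ off $\Gamma$. Put $\phi_1=\chi_\Omega\phi$ and $\psi_1=(H-z)\phi_1$. By Lemma~\ref{lem:forbidden},
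\begin{equation}\label{eq:cut}
\|f^\sigma\psi_1\|+\|f^\sigma M(\phi-\phi_1)\|\lesssim\|f^\sigma\psi\|.
\end{equation}
By \eqref{eq:global} and $g^2\le2r$ we have $|\gamma_i\gamma_jv|+|\gamma_\|v|+g^2|v|\lesssim M(v)$. Hence the bound of Proposition~\ref{prop:rad} holds for $\phi-\phi_1$, and it remains to prove it for $\phi_1$.

\subsection{Classically allowed region}
In this subsection norms and inner products are those of $L^2(\d f\,\d g)$, and a prime means $\partial_f$. Put
\[
a=f^2+z+\i/f,\qquad K=-\Delta_g+(g^2-z)^2,\qquad V=2mq+2\i z/f+(c_d-2)f^{-2}.
\]
On $\Omega$ we have $|\partial_fq|\le m^{1/2}|\nabla q_1|$, so $|V|\lesssim f^{1-\delta}$ and $|V'|\lesssim f^{-\delta}$ by \eqref{eq:C1}. Formula \eqref{eq:P} factorizes as
\begin{equation}\label{eq:factor}
P=(p_f+a)(p_f-a)+K+f^{-2}\Lambda+V .
\end{equation}
Since $(p_f-a)(p_f+a)=(p_f+a)(p_f-a)-2\i a'$, the function $w=(p_f-a)u$ solves
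\begin{equation}\label{eq:darboux}
(P-2\i a')w=(p_f-a)Pu+\i V'u-2\i f^{-3}\Lambda u .
\end{equation}
The term $-2\i a'=-4\i f-2f^{-2}$ is the damping. More precisely, $P-2\i a'=p_f^2-\Delta_g+f^{-2}\Lambda+Q$, where on $\Omega$ the function $Q$ obeys
\begin{equation}\label{eq:Q}
\Im Q=-4f-2\mu m\le-4f,\qquad\Re Q\ge-f^4-Cf^2 .
\end{equation}

\begin{lemma}\label{lem:key}
If $\kappa$ is large enough, then for $u\in\Cc(\Omega)$ and $w=(p_f-a)u$
\[
\|f^{s+1/2}w\|\lesssim E:=\|f^{s+3/2}Pu\|+\|f^{s-1/2-\delta}u\|.
\]
\end{lemma}

\begin{proof}
Put $X=\|f^{s+1/2}w\|$, $Y=\|f^{s-3/2}p_fw\|$ and $Z=\|f^{s-7/2}\Lambda u\|$. The constants $C$ below do not depend on $\kappa$. We make three integrations by parts.

First, pair \eqref{eq:darboux} with $f^{2s}w$ and take imaginary parts. By \eqref{eq:Q} the left-hand side gives at most $2sXY-4X^2$. On the right-hand side move $p_f-a$ onto $f^{2s}w$. We obtain
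\begin{equation}\label{eq:I}
4X^2\le s(X^2+Y^2)+2\Re\inp{f^{2s-3}w,\Lambda u}+C(X+Y)E .
\end{equation}

Second, pair \eqref{eq:darboux} with $f^{2s-3}w$ and take real parts. Use $-\Delta_g+f^{-2}\Lambda\ge0$ and \eqref{eq:Q}. Apart from $Y^2$ and the contribution of $-f^4$, every remaining term has a spare factor $f^{-2}\le\kappa^{-2}$. So
\begin{equation}\label{eq:II}
Y^2\le X^2+C\kappa^{-2}(X^2+Y^2+Z^2+E^2).
\end{equation}

Third, we show that the $\Lambda$-term in \eqref{eq:I} has a favourable sign. By \eqref{eq:factor},
\[
Pu=(p_f+a)w+(K+f^{-2}\Lambda+V)u .
\]
Pair this with $\rho\Lambda u$, where $\rho=f^{2s-3}/(f^2+\lambda)$, and take real parts. Since $(p_f+\bar a)u=w+2(f^2+\lambda)u$,
\begin{align*}
\Re\inp{\rho\Lambda u,(p_f+a)w}
&=\inp{\rho\Lambda w,w}+2\Re\inp{f^{2s-3}\Lambda u,w}+\Re\inp{-\i\rho'\Lambda u,w}\\
&\ge2\Re\inp{f^{2s-3}w,\Lambda u}-C\kappa^{-3}XZ .
\end{align*}
Next, $\Lambda$ commutes with $K$ and $\Re K\ge-1$, so $\Re\inp{\rho\Lambda u,Ku}\ge-\inp{\rho\Lambda u,u}\ge-CZE$. The term $f^{-2}\Lambda u$ contributes at least $\frac12Z^2$. The terms $Vu$ and $Pu$ contribute at most $CZE$ in modulus. Hence
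\begin{equation}\label{eq:III}
2\Re\inp{f^{2s-3}w,\Lambda u}+\tfrac12Z^2\le CZE+C\kappa^{-3}XZ .
\end{equation}

Adding \eqref{eq:I}, twice \eqref{eq:II}, and \eqref{eq:III}, we get
\[
(2-s)(X^2+Y^2)+\tfrac12Z^2\le C(X+Y+Z)E+C\kappa^{-2}(X^2+Y^2+Z^2+E^2).
\]
As $s<2$, for large $\kappa$ this implies $X+Y+Z\lesssim E$.
\end{proof}

\subsection{Completion of the proof of Proposition~\ref{prop:rad}}
We return to the measure $\d x\,\d y$, which is comparable to $f^d\,\d f\,\d g$ on $\Omega$. Put
\[
\gamma_0=f^{-(d-2)/2}(p_f-a)f^{(d-2)/2}=p_f-f^2-z-\tfrac{\i d}{2f}.
\]
Let $\mu>0$. By \eqref{eq:decay}, a cut-off in $f$ and mollification, Lemma~\ref{lem:key} applies to $u=f^{(d-2)/2}\phi_1$. It gives
\begin{equation}\label{eq:gamma0}
\|f^{s-1/2}\gamma_0\phi_1\|\lesssim\|f^\sigma\psi_1\|+\|f^{s-3/2-\delta}\phi\|\lesssim\|f^\sigma\psi\|,
\end{equation}
where we used \eqref{eq:cut}, \eqref{eq:apriori} and $s<1+\delta$. As $\mu\downarrow0$, $\gamma_0\phi_1$ converges in the sense of distributions, so \eqref{eq:gamma0} holds also for $\mu=0$.

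From now on $\mu=0$. Let $W=(g^2-\lambda)^2/m$. On $\Omega$ we have
\[
|\nabla\theta_\lambda|^2=2x+2\lambda+W,\qquad m\Delta\theta_\lambda=2f+(d-2)(f^2+\lambda)/f,
\]
and $\operatorname{div}(r\nabla f)=\frac{d-2}{2f}+\frac fm$. Therefore
\begin{equation}\label{eq:ident}
2(H-\lambda)=\gamma^2+W+\frac{2(f^2+\lambda)}m\gamma_0+\frac{2\i\lambda}{fm}+2q,\qquad\gamma_\|=\gamma_0+\frac{\i g^2}{fm}.
\end{equation}
Also $1+g^4\lesssim1+f^2W$ on $\Omega$. Since $\Lambda W=0$, the formula for the Laplacian contained in \eqref{eq:P} gives
\[
|\Delta W|\lesssim(1+g^2)f^{-4}\lesssim f^{-4}+f^{-2}W .
\]
So Lemma~\ref{lem:elliptic} applies on $\Omega$ with $\ell=f$, $\rho=f^{s-1/2}$ and $v=\e^{-\i\theta_\lambda}\phi_1$, for which $p_ip_jv=\e^{-\i\theta_\lambda}\gamma_i\gamma_j\phi_1$. By \eqref{eq:ident} and $\delta\le1$,
\[
\|\rho\gamma_i\gamma_j\phi_1\|+\|\rho W\phi_1\|\lesssim\|\rho\psi_1\|+\|\rho\gamma_0\phi_1\|+\|\rho f^{-1-\delta}\phi_1\|\lesssim\|f^\sigma\psi\|.
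\]
This bounds the first term in Proposition~\ref{prop:rad}. On $\Omega$,
\[
f^{(s+2)/2}\tilde\gamma^2\le1+f^{s-2}g^4\lesssim1+f^sW,\qquad g^2/(fm)\lesssim f^{-2}+W .
\]
The first inequality bounds the second term, by \eqref{eq:apriori} and $L^2_{-1/2}\subseteq\vB^*$. The second inequality bounds the third term, by \eqref{eq:ident}, \eqref{eq:gamma0} and \eqref{eq:apriori}.\qed

\end{document}
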